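\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{definition}[satz]{Definition}
\newenvironment{proof}{\par\noindent{\it Proof.}}{\hfill$\Box$\par\bigskip}
\def\eps{\varepsilon}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\G{\Gamma}
\def\d{\delta}

\title{On a relative Szemer\'edi theorem without the linear forms condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it \small
We prove a counting lemma for sparse weights assuming only that they have uniform majorants at a sequence of scales.
No correlations of the weights are supposed to be known, and a weight of polynomially small density has to be uniform only up to a constant error.
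We obtain \\
$\bullet~$ a relative Szemer\'edi theorem under hypotheses on Gowers norms alone, which partially answers a question of Gowers and Green, \\
$\bullet~$ an asymptotic formula for every system of linear forms of finite complexity, \\
$\bullet~$ an asymptotic formula for systems of complexity one in sparse Cantor--type unions of cosets of multiplicative subgroups.
}

\section{Introduction}

Let $N$ be a prime. By a {\it weight} we mean a non--negative function, and $\E$ denotes the average.
A {\it relative Szemer\'edi theorem} asserts that if a weight $\nu$ on $\F_N$ is pseudorandom, then any function $0\le f\le \nu$ with $\E f\ge\alpha$ has many arithmetic progressions of length $k$.
For general $k$ such a result was first obtained by Green and Tao \cite{GT}, and their hypotheses were weakened by Conlon, Fox and Zhao \cite{CFZ}.

\begin{theorem}[\cite{CFZ}]
Let $k\ge3$, $\alpha>0$. Suppose that for all choices of $n_{j,\omega}\in\{0,1\}$
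\begin{equation}\label{f:LF}
\E \prod_{j=1}^k\, \prod_{\omega\in\{0,1\}^{[k]\setminus\{j\}}}
\nu\Big(\sum_{i\neq j}(j-i)x_i^{(\omega_i)}\Big)^{n_{j,\omega}} = 1+o(1)\,.
\end{equation}
If $0\le f\le\nu$ and $\E f\ge\alpha$, then
$\E_{x,y}\prod_{i=0}^{k-1}f(x+iy)\ge\gamma(k,\alpha)-o(1)$, where $\gamma(k,\alpha)>0$.
\end{theorem}

The {\it linear forms condition} \eqref{f:LF} requires us to count in $\nu$ configurations which are much larger than the progression we are looking for.
Gowers and Green asked whether it is enough for $\nu-1$ to be small in a suitable Gowers norm, see \cite{Gowers}, \cite{CFZ}.
It is enough if $\|\nu-1\|_{U^{k-1}}$ is less than a fixed power of $\|\nu\|_\infty^{-1}$, see \cite{CFZ_note}, and there are results for weights bounded in some $L_p$, see \cite{DK}.
For $k=3$ one can combine uniformity with a restriction estimate \cite{Green}.
For $k\ge4$ these results do not apply to a weight which is supported on a set of density $N^{-\eps}$ and is uniform only up to a small constant.
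Our aim is to treat such weights.

Having a real function $f$ on a finite field $\F_q$ and an integer $r\ge2$, put
$$
\|f\|_{(r)}=\max\Big|\E_{y_1,\dots,y_r}\, f(y_1+\dots+y_r)\prod_{l=1}^r\varphi_l(y_1,\dots,y_r)\Big|\,,
$$
where $\varphi_l$ takes values in $[-1,1]$ and does not depend on $y_l$.
By the Gowers--Cauchy--Schwarz inequality, $\|f\|_{(r)}\le\|f\|_{U^r}$.
Hence in all hypotheses below this norm can be replaced by the Gowers norm.

\begin{definition}\label{d:adm}
Let $0<\d\le1/2$ and $c>0$. A weight $\nu$ is {\rm $(\d,c)$--admissible} with respect to a norm $\|\cdot\|$ if there are weights $\nu_0=\nu,\nu_1,\dots$ and positive numbers $\d_0=\d,\d_1,\dots$ such that for all $j\ge0$
$$
\|\nu_j-1\|\le\d_j\,,\qquad \d_{j+1}\le\d_j^2\,,\qquad \nu_j\le\d_j^{-c}\,\nu_{j+1}\,.
$$
\end{definition}

In other words, passing to a majorant squares the error and costs only a small power of it.

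\begin{theorem}\label{t:Sz}
For any $k\ge3$ there is $c=c(k)>0$, and for any $\alpha>0$ there are $\d,\gamma>0$ with the following property.
Let $N$ be a sufficiently large prime and let $\nu$ be a weight on $\F_N$ which is $(\d,c)$--admissible with respect to $\|\cdot\|_{(k-1)}$.
If $0\le f\le\nu$ and $\E f\ge\alpha$, then
$$
\sum_{x}\sum_{y\neq0} f(x)f(x+y)\dots f(x+(k-1)y)\ge\gamma N^2\,.
$$
\end{theorem}

Theorem \ref{t:Sz} is only a partial answer to the question of Gowers and Green.
Any weight with $\|\nu-1\|\le\d$ is $(\d,1)$--admissible: take $\d_j=\d^{2^j}$ and $\nu_j=1+\d_j\d^{-1}(\nu-1)$.
So their question corresponds to $c=1$, and we claim nothing in this case.
The result of \cite{CFZ_note} corresponds, up to the value of the exponent, to the chains with $\nu_1=1$.
In Theorem \ref{t:Sz} the length of the chain is arbitrary, and the constants do not depend on it.

In fact, admissibility implies the linear forms condition.
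Recall \cite{GT_lin} that affine forms $\psi_1,\dots,\psi_m$ on $\F_q^t$ have {\it complexity at most $s$} if for every $i$ the other forms can be split into $s+1$ classes so that the linear part of $\psi_i$ does not lie in the span of the linear parts of any class.
Throughout the paper
\begin{equation}\label{f:const}
c_m=\frac{60^{-2m}}{800\,m}\,,\qquad b_m=\frac{60^{-m}}{4}\,.
\end{equation}

\begin{theorem}\label{t:forms}
Let $\psi_1,\dots,\psi_m$ have complexity at most $s$, where $s\ge1$, and let $\nu$ be a weight on $\F_q$ which is $(\d,c_m)$--admissible with respect to $\|\cdot\|_{(s+1)}$.
If $0\le f_i\le\nu$, $0\le g_i\le1$ and $\|f_i-g_i\|_{(s+1)}\le\eta$ for all $i\in[m]$, then
\begin{equation}\label{f:forms}
\E_x\prod_{i=1}^m f_i(\psi_i(x))=\E_x\prod_{i=1}^m g_i(\psi_i(x))+O_m(\eta^{b_m})\,.
\end{equation}
In particular, $\E_x\prod_{i}\nu(\psi_i(x))=1+O_m(\d^{b_m})$.
\end{theorem}

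Both results follow from a counting lemma for arbitrary hypergraphs, see Theorem \ref{t:count} below.

Admissible weights arise in Cantor--type constructions, where $\nu_j$ is obtained by forgetting the last $j$ generations.
Here is an application of this sort.

\begin{theorem}\label{t:subgr}
Let $\G_0\subseteq\G_1\subseteq\dots\subseteq\G_n=\F_q^*$ be subgroups of sizes $t_j$, where $t_0\ge16$ and $t_{j+1}\ge t_j^4$.
Let $A\subseteq\F_q^*$ be a non--empty $\G_0$--invariant set such that
$$
|\G_jA\cap x\G_{j+1}|\ge t_j^{-c_m/4}\,t_{j+1}\qquad\mbox{for all } x\in A,\ 0\le j<n\,.
$$
Put $\nu_A(x)=\prod_{j<n}t_{j+1}|\G_jA\cap x\G_{j+1}|^{-1}$ for $x\in A$, and $\nu_A(x)=0$ otherwise.
Then for any $m$ forms of complexity at most one
$$
\E_x\prod_{i=1}^m\nu_A(\psi_i(x))=1+O_m\big(t_0^{-b_m/4}\big)\,.
$$
\end{theorem}

The cosets which are kept at each level are arbitrary.
In a tower of subfields $\F_{Q^{4^j}}$ the density of $A$ can be a negative power of $q$ while $t_0$ remains fixed.
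The theorem applies, for example, to the system of all sums $x_i+x_j$, $1\le i<j\le k$.

Let us say a few words about the method.
As in the densification argument of \cite{CFZ}, we use induction on the number of unbounded functions.
That argument needs the linear forms condition for a blow--up of the hypergraph, so if one applied it along the chain $\nu_j$, then the hypergraph would grow at every step.
We never enlarge the hypergraph.
Instead we show that dual functions can be approximated in $L_2$, with any accuracy and at a polynomial cost, by combinations of bounded cut functions.
Such an approximation remains valid in $L_2(\nu)$.
The use of dual functions, algebra norms and the Hahn--Banach theorem comes from \cite{GT}, \cite{Gowers}, \cite{RTTV}, and $L_2$--bounds replace $L_\infty$--bounds in the transference argument of \cite{HR}.

\section{Notation}

We write $[m]=\{1,\dots,m\}$.
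Let $x_v$, $v\in V$, be finitely many independent random variables, each taking finitely many values, all with positive probability.
A {\it system} consists of sets $e_i\subseteq E_i\subseteq V$, $i\in[m]$, such that
\begin{equation}\label{f:system}
|e_i|\ge2\qquad\mbox{and}\qquad e_i\not\subseteq E_j\quad\mbox{for } j\neq i\,.
\end{equation}
Any $r$--uniform hypergraph, $r\ge2$, with edges $E_i$ is a system: put $e_i=E_i$.

A function {\it of type $i$} is a real function of $x_{E_i}=(x_v)_{v\in E_i}$.
An event has type $i$ if its indicator does.
We put $\langle f,g\rangle=\E fg$, $\|f\|_p=(\E|f|^p)^{1/p}$ and $\|f\|_\nu=(\E\,\nu f^2)^{1/2}$.

A {\it cut function} of type $i$ is a product $\prod_{v\in e_i}\varphi_v$, where $\varphi_v$ has type $i$, does not depend on $x_v$, and $|\varphi_v|\le1$.
For functions of type $i$ put
$$
\|f\|_\Box=\max_{\varphi}|\langle f,\varphi\rangle|\,,\qquad
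\|Y\|_*=\max_{\|f\|_\Box\le1}|\langle f,Y\rangle|\,,
$$
where $\varphi$ runs over the cut functions of this type.
These are norms, because $|e_i|\ge2$ and so the indicators of points are cut functions.
The unit ball of $\|\cdot\|_*$ is the convex hull of the cut functions.
A product of two cut functions is again a cut function, whence
\begin{equation}\label{f:alg}
\|Y^2\|_*\le\|Y\|_*^2\,.
\end{equation}

For $0<a\le1$ and $X$ of type $i$ denote by $[X]_a$ the least $B$ such that
$$
|\langle f,X\rangle|\le B\,\|f\|_\Box^{a}\,\|f\|_2^{1-a}\qquad\mbox{for all } f \mbox{ of type } i\,.
$$
Since $\|f\|_\Box\le\|f\|_1\le\|f\|_2$, we have
\begin{equation}\label{f:mono}
\|X\|_2\le[X]_{a}\le[X]_{a'}\le\|X\|_*\,,\qquad 0<a\le a'\le1\,.
\end{equation}

A weight of type $i$ is called {\it $c$--admissible} if it satisfies Definition \ref{d:adm} for some $\d\le1/2$, with the norm $\|\cdot\|_\Box$ and with weights $\nu_j$ of type $i$.
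The sign $\ll$ is Vinogradov's symbol.

\section{Preliminaries}

In the next three lemmas and in Section \ref{sec:first} all functions have one fixed type.

\begin{lemma}\label{l:maj}
Let $\nu$ be $c$--admissible. Then $\E\nu\le2$ and $(\nu+1)/2$ is $c$--admissible.
Further, for any $0<\tau\le1$ there is a $c$--admissible weight $\mu$ with
$$
\nu\le\tau^{-2c}\mu\,,\qquad\|\mu-1\|_\Box\le\tau\,.
$$
\end{lemma}
\begin{proof}
The constant $1$ is a cut function, so $\E\nu\le1+\d$.
For the second claim use the chain $(\nu_j+1)/2$.
Now take the least $j$ with $\d_j\le\tau$ and put $\mu=\nu_j$.
This weight is $c$--admissible, and if $j=0$ we are done.
Otherwise $\d_{j-1}>\tau$ and $\d_l\ge\d_{j-1}^{2^{-(j-1-l)}}$ for $l<j$. Hence
$\nu\le\mu\prod_{l<j}\d_l^{-c}\le\d_{j-1}^{-2c}\mu\le\tau^{-2c}\mu$.
\end{proof}

The following lemma is a standard consequence of duality, compare \cite{Gowers}.

\begin{lemma}\label{l:HB}
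Let $[X]_a\le1$ and $0<\sigma\le1$. Then $X=Y_\sigma+U_\sigma$, where $\|Y_\sigma\|_*\le\sigma^{-1/a}$ and $\|U_\sigma\|_2\le\sigma$.
\end{lemma}
\begin{proof}
For $u,w\ge0$ one has $u^aw^{1-a}\le\sigma^{-1/a}u+\sigma w$, as is seen from the two cases $u\le\sigma^{1/a}w$ and $u>\sigma^{1/a}w$.
Thus $\langle f,X\rangle\le\sigma^{-1/a}\|f\|_\Box+\sigma\|f\|_2$ for all $f$.
The right--hand side is the support function of the compact convex set of all sums $Y+U$ with the required bounds.
By the separation theorem $X$ belongs to this set.
\end{proof}

\begin{lemma}\label{l:weak}
If $\langle|W|,1_D\rangle\le B\,\Pr(D)^{3/4}$ for all events $D$, then $\|W\|_3\ll B$.
\end{lemma}
\begin{proof}
Taking $D=\{|W|>\lambda\}$, we get $\Pr(D)\le(B/\lambda)^4$. It remains to integrate over $\lambda$.
\end{proof}

Two known results are needed for Theorem \ref{t:Sz} only.
The first one is the dense model theorem in the form of \cite{Zhao}, \cite{CFZ_exp}.
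(There the functions $\varphi_l$ are non--negative, which changes the norm by a factor at most $2^r$.)

\begin{theorem}\label{t:dense}
For any $r\ge2$ and $\eta>0$ there is $\d>0$ such that the following holds.
If $0\le f\le\nu$ are functions on $\F_N$ and $\|\nu-1\|_{(r)}\le\d$, then $\|f-g\|_{(r)}\le\eta$ for some $g:\F_N\to[0,1]$.
\end{theorem}

The second one is the counting form of Szemer\'edi's theorem \cite{Sz}, see \cite{GT}.

\begin{theorem}\label{t:SzV}
For any $k\ge3$ and $\alpha>0$ there is $\gamma_0(k,\alpha)>0$ such that for all sufficiently large primes $N$ and all $g:\F_N\to[0,1]$ with $\E g\ge\alpha$ one has
$\E_{x,y}\prod_{i=0}^{k-1}g(x+iy)\ge\gamma_0(k,\alpha)$.
\end{theorem}

\section{First results}\label{sec:first}

We show that for a function with bounded $[X]_a$ there is little difference between an admissible weight and the constant one.
Bound \eqref{f:T1} plays the role of the restriction estimate in \cite{Green}.

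\begin{proposition}\label{p:transfer}
Let $0<a\le1$, $0<\eps\le1/2$ and $c\le a\eps/8$.
Suppose that $\nu$ is $c$--admissible and $[X]_a\le B$. Then
\begin{equation}\label{f:T1}
\|X\|_\nu\ll B^{\eps}\|X\|_2^{1-\eps}\,,
\end{equation}
\begin{equation}\label{f:T2}
|\langle f,X\rangle|\ll B\,\|f\|_\Box^{a/4}\,,\qquad\mbox{provided } |f|\le\nu\,,
\end{equation}
\begin{equation}\label{f:T3}
\langle\nu,X\rangle\ll B^{\eps}(\E X)^{1-\eps}\,,\qquad\mbox{provided } X\ge0\,.
\end{equation}
The implied constants depend on $a$ only.
\end{proposition}
\begin{proof}
One can assume that $B=1$ and $X\neq0$.
By Lemma \ref{l:maj} and \eqref{f:alg}, for any $Y$ and $0<\tau\le1$ we have
$$
\|Y\|_\nu^2\le\tau^{-2c}\langle\mu,Y^2\rangle\le\tau^{-2c}\big(\|Y\|_2^2+\tau\|Y\|_*^2\big)\,.
$$
Let $0<\sigma\le1$ and choose $\tau=\sigma^{4/a}$. We see that
\begin{equation}\label{f:one}
\|Y\|_2\ll\sigma\,,\quad\|Y\|_*\ll\sigma^{-1/a}\qquad\mbox{imply}\qquad
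\|Y\|_\nu\ll\sigma^{1-4c/a}\le\sigma^{1-\eps}\,.
\end{equation}
Take the decompositions $X=Y_\sigma+U_\sigma$ from Lemma \ref{l:HB}.
Our space is finite, so $Y_\sigma\to X$ pointwise as $\sigma\to0$, and
$$
U_\sigma=\sum_{l\ge0}\big(Y_{2^{-l-1}\sigma}-Y_{2^{-l}\sigma}\big)\,.
$$
The $l$th term satisfies the assumptions of \eqref{f:one} with $2^{-l}\sigma$ in place of $\sigma$. Summing over $l$, we obtain
\begin{equation}\label{f:U}
\|U_\sigma\|_\nu\ll\sigma^{1-\eps}\,.
\end{equation}

To get \eqref{f:T1} put $\sigma=\|X\|_2\le1$.
Then $\|Y_\sigma\|_2\le2\sigma$, and we apply \eqref{f:one} to $Y_\sigma$ and \eqref{f:U} to $U_\sigma$.

Now let $0\neq f$, $|f|\le\nu$, and $\eta=\|f\|_\Box\le2$.
By \eqref{f:U} and the Cauchy--Schwarz inequality
$$
|\langle f,X\rangle|\le\eta\|Y_\sigma\|_*+(\E\nu)^{1/2}\|U_\sigma\|_\nu\ll\eta\sigma^{-1/a}+\sigma^{1/2}\,.
$$
The choice $\sigma=(\eta/2)^{a/2}$ gives \eqref{f:T2}.

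Finally, let $X\ge0$ and $\rho=\E X\in(0,1]$. Take $\mu$ from Lemma \ref{l:maj} with $\tau=\rho^{4/a}$.
Applying \eqref{f:T2} to the function $(\mu-1)/2$ and the $c$--admissible weight $(\mu+1)/2$, we get
$|\langle\mu-1,X\rangle|\ll\tau^{a/4}=\rho$. Hence
$$
\langle\nu,X\rangle\le\tau^{-2c}\langle\mu,X\rangle\ll\rho^{1-8c/a}\le\rho^{1-\eps}\,,
$$
and this is \eqref{f:T3}.
\end{proof}

\section{A counting lemma for sparse hypergraphs}

In this section a system \eqref{f:system} is fixed, and the implied constants depend on $m$ only.
Lower indices of functions now indicate their types.

\begin{theorem}\label{t:count}
Let $\nu_i$ be a $c_m$--admissible weight of type $i$ and let $|f_i|\le\nu_i$, $i\in[m]$. Then
\begin{equation}\label{f:count1}
|\E f_1\dots f_m|\ll\min_i\|f_i\|_\Box^{b_m}\,.
\end{equation}
If, in addition, $|g_i|\le1$ and $\|f_i-g_i\|_\Box\le\eta$ for all $i$, then
\begin{equation}\label{f:count2}
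\E f_1\dots f_m=\E g_1\dots g_m+O(\eta^{b_m})\,.
\end{equation}
\end{theorem}

Put
$$
a=60^{-m}\,,\qquad\eps=\frac{a}{100m}\,,\qquad\theta=m\eps=\frac a{100}\,.
$$
Then $c_m=a\eps/8$, so Proposition \ref{p:transfer} is applicable with these $a$ and $\eps$.

Say that $X$ is a {\it dual function of type $i$ and level $s$} if
\begin{equation}\label{f:dual}
X=\E\Big(\prod_{l\neq i}g_l\ \Big|\ x_{E_i}\Big)\,,
\end{equation}
where $g_l$ has type $l$, and there is a set $S\subseteq[m]\setminus\{i\}$, $|S|\le s$, such that $|g_l|\le\nu_l$ for $l\in S$ and $|g_l|\le1$ for all other $l$.

\begin{proposition}\label{p:dual}
Let $0\le s<m$. Any dual function $X$ of level $s$ satisfies $[X]_{60^{-s}}\ll1$.
\end{proposition}
\begin{proof}
We use induction on $s$, for all types simultaneously.
Let $s=0$ and fix the variables outside $E_i$.
By \eqref{f:system} each $g_l$, $l\neq i$, does not depend on some $x_v$ with $v\in e_i$.
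So the product in \eqref{f:dual} becomes a cut function, and after averaging we get $\|X\|_*\le1$.

Now let $s\ge1$ and $b=60^{-(s-1)}$.
By the inductive hypothesis and \eqref{f:mono}, all dual functions $X'$ of level $s-1$ satisfy
\begin{equation}\label{f:IH}
[X']_a\le[X']_b\ll1\,.
\end{equation}

We begin with an upper bound.
Let $T\subseteq[m]$, $|T|\le s$, and let $0\le h_l\le1$ be functions of type $l$, $l\notin T$. We claim that
\begin{equation}\label{f:pos}
\E\prod_{l\in T}\nu_l\prod_{l\notin T}h_l\ll\Big(\E\prod_{l\notin T}h_l\Big)^{1-\theta}\,.
\end{equation}
Indeed, for $j\in T$ the left--hand side equals $\langle\nu_j,X'\rangle$, where $X'\ge0$ is a dual function of level $s-1$.
By \eqref{f:IH} and \eqref{f:T3} it is $\ll(\E X')^{1-\eps}$, and $\E X'$ is the same average with $\nu_j$ replaced by $1$.
Removing the weights one by one and using $(1-\eps)^{|T|}\ge1-\theta$, we obtain \eqref{f:pos}.

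Let $X$ be given by \eqref{f:dual}. We can assume that $|S|=s$.
For an event $D$ of type $i$, bound \eqref{f:pos} with $T=S$, $h_i=1_D$ and all other $h_l=1$ gives
$\langle|X|,1_D\rangle\ll\Pr(D)^{1-\theta}$. Hence by Lemma \ref{l:weak}
\begin{equation}\label{f:X3}
\|X\|_3\ll1\,.
\end{equation}
Take $f$ of type $i$ with $\|f\|_2=1$ and put $\eta=\|f\|_\Box\in(0,1]$. We have to prove that
\begin{equation}\label{f:aim}
|\langle f,X\rangle|\ll\eta^{b/60}\,.
\end{equation}

Fix $j\in S$ and put
$$
F=\E\big(|f|\ \big|\ x_{E_j}\big)\,,\qquad M=\eta^{-1}\,,\qquad R=\eta^{-b/20}\,,\qquad
f_0=f\cdot1_{|f|\le M}\cdot1_{F\le R}\,.
$$
The function $F$ depends on $x_{E_i\cap E_j}$ only. Thus $f_0$ has type $i$, and by \eqref{f:system} the indicator $1_{F\le R}$ is a cut function of type $i$. It follows that
\begin{equation}\label{f:f0}
\|f_0\|_\Box\le\|f\|_\Box+\|f\cdot1_{|f|>M}\|_1\le2\eta\,,\qquad\|f_0\|_2\le1\,,\qquad
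\E\big(|f_0|\ \big|\ x_{E_j}\big)\le R\,.
\end{equation}
Since $\|F\|_2\le1$, the event $D_0=\{|f|>M\}\cup\{F>R\}$ has probability at most $2R^{-2}$.
Using the H\"older inequality and \eqref{f:X3}, we get
\begin{equation}\label{f:tail}
|\langle f-f_0,X\rangle|\le\|f\|_2\,\|X\|_3\,\Pr(D_0)^{1/6}\ll R^{-1/3}=\eta^{b/60}\,.
\end{equation}

To estimate the contribution of $f_0$ we single out the $j$th factor:
$$
\langle f_0,X\rangle=\langle g_j,W\rangle\,,\qquad\mbox{where}\qquad
W=\E\Big(f_0\prod_{l\neq i,j}g_l\ \Big|\ x_{E_j}\Big)\,.
$$
We need three bounds for $W$.
Firstly, $W/M$ is a dual function of type $j$ and level $s-1$, so
\begin{equation}\label{f:Wa}
[W]_a\ll M\,.
\end{equation}
Secondly, $\|W\|_1=\langle f_0,X'\rangle$, where $X'$ is obtained from \eqref{f:dual} by replacing $g_j$ with ${\rm sgn}\,W$.
This is a dual function of level $s-1$, and \eqref{f:IH}, \eqref{f:f0} give
\begin{equation}\label{f:W1}
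\|W\|_1\ll\eta^b\,.
\end{equation}
Thirdly, let $D$ be an event of type $j$. Apply \eqref{f:pos} with $T=S\setminus\{j\}$, $h_i=|f_0|/M$, $h_j=1_D$ and all other $h_l=1$.
In view of the last inequality in \eqref{f:f0}
$$
\langle|W|,1_D\rangle\ll M\big(M^{-1}\,\E|f_0|1_D\big)^{1-\theta}\le M^\theta R\,\Pr(D)^{1-\theta}\,,
$$
and Lemma \ref{l:weak} yields
\begin{equation}\label{f:W3}
\|W\|_3\ll M^\theta R\,.
\end{equation}

Recall that $\eps\le\theta\le b/100$. From \eqref{f:W1}, \eqref{f:W3} we derive
$$
\|W\|_2\le\|W\|_1^{1/4}\|W\|_3^{3/4}\ll\eta^{b/4-\theta-b/20}\le\eta^{0.19b}\,.
$$
Now \eqref{f:T1} and \eqref{f:Wa} allow us to insert the weight $\nu_j$ at the cost of just $M^\eps$:
$$
|\langle g_j,W\rangle|\le(\E\nu_j)^{1/2}\|W\|_{\nu_j}\ll M^\eps\|W\|_2^{1-\eps}
\ll\eta^{0.19b(1-\eps)-\eps}\le\eta^{b/10}\,.
$$
Together with \eqref{f:tail} this proves \eqref{f:aim}.
\end{proof}

\noindent{\it The proof of Theorem \ref{t:count}.}
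For every $i$ we have $\E f_1\dots f_m=\langle f_i,X\rangle$, where $X$ is a dual function of level $m-1$.
By Proposition \ref{p:dual} and \eqref{f:mono}, $[X]_a\ll1$. Hence \eqref{f:T2} gives \eqref{f:count1}.

The difference of the two averages in \eqref{f:count2} is the sum of the $m$ terms
$$
\E\, g_1\dots g_{i-1}(f_i-g_i)f_{i+1}\dots f_m\,.
$$
In each term the $l$th factor is at most $\nu_l+1$ in absolute value.
It remains to apply \eqref{f:count1} with the admissible weights $(\nu_l+1)/2$. \hfill$\Box$

\section{Linear forms and arithmetic progressions}

\noindent{\it The proof of Theorem \ref{t:forms}.}
We pass to the normal form of \cite{GT_lin}. Let $\dot\psi_i$ be the linear part of $\psi_i$.
For $i\in[m]$, $l\in[s+1]$ choose $w_{il}\in\F_q^t$ such that $\dot\psi_i(w_{il})=1$, and $\dot\psi_j(w_{il})=0$ for all $j$ from the $l$th class of the partition attached to $i$.
Let $z\in\F_q^t$ and $y_{il}\in\F_q$ be independent and uniformly distributed. Then
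$$
x=z+\sum_{i,l}y_{il}w_{il}
$$
is uniformly distributed in $\F_q^t$.
Let $E_i$ consist of $z$ and of all $y_{jl}$ with $\dot\psi_i(w_{jl})\neq0$, and let $e_i=\{y_{i1},\dots,y_{i,s+1}\}$.
If $j\neq i$ lies in the $l$th class attached to $i$, then $y_{il}\notin E_j$. Thus \eqref{f:system} holds.

For any $h$ on $\F_q$ the function $h(\psi_i(x))$ has type $i$.
When the variables outside $e_i$ are fixed, $\psi_i(x)$ equals $y_{i1}+\dots+y_{i,s+1}$ plus a constant. Hence
$\|h(\psi_i(x))\|_\Box\le\|h\|_{(s+1)}$.
In particular, the weights $\nu(\psi_i(x))$ are $c_m$--admissible, and \eqref{f:forms} follows from \eqref{f:count2}.
To obtain the last assertion take $f_i=\nu$ and $g_i=1$. \hfill$\Box$

\bigskip

\noindent{\it The proof of Theorem \ref{t:Sz}.}
Put $c=c_k$ and $\gamma_0=\gamma_0(k,\alpha/2)$, see Theorem \ref{t:SzV}.
Let $\eta\le\alpha/2$ be a small positive number, and take $\d\le1/2$ and $g$ from Theorem \ref{t:dense} with $r=k-1$.
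Then $\E g\ge\alpha/2$.
The forms $x+iy$, $0\le i<k$, have complexity at most $k-2$ (take classes of one element).
By Theorems \ref{t:forms} and \ref{t:SzV}
$$
\E_{x,y}\prod_{i=0}^{k-1}f(x+iy)\ge\gamma_0-O_k(\eta^{b_k})\ge\gamma_0/2\,,
$$
if $\eta$ is sufficiently small in terms of $k$ and $\alpha$.

It remains to discard $y=0$.
Testing against the indicator of a point, we see that $\|h\|_\infty\le N^{k-1}\|h\|_{(k-1)}$.
The proof of Lemma \ref{l:maj} works for any norm, and with $\tau=N^{1-k}$ it gives $\nu\le2N^{2ck}$.
So the contribution of $y=0$ to the average is at most $2^kN^{2ck^2-1}=o(1)$, and one can take $\gamma=\gamma_0/4$. \hfill$\Box$

\section{On Cantor sets of cosets}

\noindent{\it The proof of Theorem \ref{t:subgr}.}
Write $c=c_m/4$. For $0\le j\le n$ put
$$
\nu_j(x)=\prod_{l=j}^{n-1}\frac{t_{l+1}}{|\G_lA\cap x\G_{l+1}|}\qquad\mbox{for } x\in\G_jA\,,
$$
further $\nu_j(0)=1$, and $\nu_j(x)=0$ for all other $x$.
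Then $\nu_j$ is $\G_j$--invariant, $\nu_n=1$ and $\nu_j\le t_j^c\,\nu_{j+1}$.
On each coset of $\G_{j+1}$ the average of $\nu_j$ equals the value of $\nu_{j+1}$, whence $\E\nu_j=1$.

Let $\lambda_j=\max_\chi|\E\,\nu_j\chi|$, the maximum being taken over the non--trivial additive characters of $\F_q$. We claim that
\begin{equation}\label{f:lambda}
\lambda_j\le t_j^{-1/4}\,.
\end{equation}
This is clear for $j=n$. Suppose that \eqref{f:lambda} holds for $j+1$, so that $\lambda_{j+1}\le t_j^{-1}$.
Given a non--trivial $\chi$, put $G(x)=t_j^{-1}\sum_{\gamma\in\G_j}\chi(\gamma x)$.
The function $|G|^2$ is the average of the characters $\chi((\gamma-\gamma')x)$, which are non--trivial for $\gamma\neq\gamma'$.
Using the invariance of $\nu_j$ and the Cauchy--Schwarz inequality, we obtain
$$
|\E\,\nu_j\chi|^2=|\E\,\nu_jG|^2\le\E\,\nu_j|G|^2\le t_j^c\,\E\,\nu_{j+1}|G|^2
\le t_j^c\,(t_j^{-1}+\lambda_{j+1})\le2t_j^{c-1}\le t_j^{-1/2}\,,
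$$
because $c\le1/4$ and $t_j\ge16$. Thus \eqref{f:lambda} is proved.

By the Parseval identity $\|\nu_j-1\|_{(2)}\le\lambda_j$.
Put $\d_j=t_j^{-1/4}$ for $j\le n$, and $\nu_j=1$, $\d_j=\d_{j-1}^2$ for $j>n$.
Then $\d_0\le1/2$, $\d_{j+1}\le\d_j^2$ and $\nu_j\le\d_j^{-c_m}\nu_{j+1}$.
So $\nu_0$ is $(\d_0,c_m)$--admissible with respect to $\|\cdot\|_{(2)}$.
Finally, $0\le\nu_A\le\nu_0$ and these two functions differ at zero only, whence
$\|\nu_A-1\|_{(2)}\le\d_0+q^{-1}\le2t_0^{-1/4}$.
Theorem \ref{t:forms} with $s=1$, $f_i=\nu_A$, $g_i=1$ gives the required formula. \hfill$\Box$

\end{document}
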